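\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\nil}{\varnothing}
\newcommand{\up}{\uparrow}
\newcommand{\down}{\downarrow}
\newcommand{\bdd}{\partial}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\vpoH}{\overrightarrow{vp\mathbb{H}}}
\newcommand{\RP}{\mathbb{RP}}

\begin{document}

\title{Thin position for graphs in 3-manifolds: a shorter proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Taylor and Tomova defined a thin position for a graph in a 3-manifold in which thin surfaces are essential and summing spheres appear among them. We give a short proof of their main theorem, after correcting one clause. That clause says that locally thin surfaces always exist, and it fails for $\RP^3\#\RP^3$. We prove all the other assertions as stated, and we prove existence whenever no essential sphere meets the graph zero or two times. For every pair, we prove existence under a weaker thinness condition that yields the same conclusions about the thin surfaces. The proof does not use the classification of Heegaard or bridge surfaces of products.
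\end{abstract}

\maketitle

\section{Introduction}

Thin position began with Gabai's width for knots in $S^3$ \cite{G}. Scharlemann and Thompson \cite{ST-thin} carried the idea over to handle decompositions of 3-manifolds, and Hayashi and Shimokawa \cite{HS-thin} combined the two theories. In \cite{TT}, Taylor and Tomova developed a version for a graph $T$ in a 3-manifold $M$. It underlies the additive invariants of \cite{TT-add}.

Their objects are the \emph{oriented multiple v.p.-bridge surfaces} $\mc{H}\in\vpoH(M,T)$, each made up of thick surfaces $\mc{H}^+$ and thin surfaces $\mc{H}^-$. One writes $\mc{H}\to\mc{K}$ when certain thinning moves lead from $\mc{H}$ to $\mc{K}$, and calls $\mc{H}$ \emph{locally thin} when no move is available. The main theorem of \cite{TT} asserts that $\to$ is a partial order, that every surface can be thinned to a locally thin one, and that locally thin surfaces have properties (1)--(4) below.

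We cannot prove exactly this, because the second assertion is false: $\RP^3\#\RP^3$ with the empty graph has no locally thin surface (Section \ref{sec:example}). The moves may use discs with inessential boundary, and such moves can carry a thin sphere back and forth across a thick torus forever. We keep the definitions of \cite{TT}, including the relation $\to$, and add the notion of a \emph{c-thin} surface (Definition \ref{def:cthin}), which discounts these moves.

\begin{main}
Let $T$ be a properly embedded graph, without vertices of valence two, in a compact orientable 3-manifold $M$. Suppose that each sphere in $\bdd M$ meets $T$ at least three times and that no sphere in $M$ meets $T$ transversally in exactly one point.

The relation $\to$ is a partial order on $\vpoH(M,T)$. For each $\mc{H}$ there is a c-thin $\mc{K}$ with $\mc{H}\to\mc{K}$, and $\mc{K}$ is locally thin if no essential sphere meets $T$ zero or two times. Every locally thin surface is c-thin, and every c-thin $\mc{H}$ has these properties:
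\begin{enumerate}
\item In the complement of $\mc{H}^-$, the thick surfaces are c-strongly irreducible. They are sc-strongly irreducible if $\mc{H}$ is locally thin.
\item No thick surface and thin surface cobound a trivial product compressionbody.
\item The thin surfaces are c-essential.
\item If some essential sphere meets $T$ at most three times, then some thin surface is such a sphere.
\end{enumerate}
\end{main}

The main saving is in (3). To exclude boundary-parallel thin surfaces, \cite{TT} relies on the classification of bridge surfaces in \cite{TT-class,TT-cess}, which extends \cite{HS-knot,HS-arcs}, and on the classification of Heegaard splittings of products \cite{ST-prod}. We observe that a boundary-parallel surface with no cut disc bounds a \emph{trivial} compressionbody. We then treat the strongly irreducible bridge surfaces of trivial compressionbodies directly (Theorem \ref{thm:product}). Two further changes shorten the rest. A single non-negative integer controls the thinning process, and the sweepout argument needs neither spines nor Morse theory. Apart from standard cut-and-paste topology, we quote only Alexander's theorem and two theorems of Waldhausen from 1968.

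Sections \ref{sec:def}--\ref{sec:untel} recall the definitions and check that the moves make sense. Section \ref{sec:complexity} contains the counterexample and the statements about $\to$. Section \ref{sec:sweep} proves (3), and Section \ref{sec:spheres} proves (4).

\subsection*{Earlier work}
The moves, the quantity $x$ and (up to a constant) the index $\nu$ come from \cite{TT}. Our width is modelled on the width of \cite{TT-add}, with an exponential in place of a square. The closest later work we know is \cite{Taylor}, which treats $T=\nil$. It too modifies the thinning procedure, works with punctured products and moves thin spheres, but it relies on \cite{ST-prod}. We know of no earlier record of the counterexample.

The labelling in Lemma \ref{lem:sweep} goes back to \cite{G,RS}, and replacing an isotopy by a chain of disjoint copies is a folklore device. Proposition \ref{prop:haken} is a form of the lemmas of Haken and Casson--Gordon \cite{CG}. The statement of Theorem \ref{thm:product} is essentially contained in the classification results above, whose proofs also use vertical annuli and squares. Our proof of it is in the spirit of almost normal surface theory \cite{Stocking,Bachman}.

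\section{Definitions and Notation}\label{sec:def}

Manifolds and surfaces are compact and orientable, and $I=[0,1]$. As in \cite{TT}, we drill out the interior vertices of $T$, turning each into a boundary sphere that meets $T$ at least three times. This does not change the exterior of $T$ or the notions defined below. (A ball containing a cone becomes a product, and a boundary-stabilization along a new sphere is a ghost boundary-stabilization along the vertex.) So $T$ is now a 1-manifold, and we often omit it from the notation.

Surfaces are transverse to $T$, and isotopies preserve $T$. The points where a surface meets $T$ are its \defn{punctures}. A \defn{small sphere} has zero or two punctures. A \defn{small ball} is a ball meeting $T$ in nothing or in one unknotted arc. Our hypotheses become:
\begin{itemize}
\item[(H1)] No component of $\bdd M$ is a small sphere.
\item[(H2)] No sphere has exactly one puncture.
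\end{itemize}
Every pair we consider satisfies (H2), since it passes to submanifolds and survives capping off boundary spheres with small balls.

\subsection{Discs}
A \defn{disc} has at most one puncture. By (H2), two discs whose union is a sphere have equally many punctures, so that sphere is small. A curve in a surface $S$ is \defn{essential} if it bounds no disc in $S$. Spheres with at most three punctures contain no essential curves.

A \defn{disc for} $S$ is a disc $D$ with $D\cap S=\bdd D$, and $S|D$ denotes $S$ compressed along $D$. The disc is \defn{trivial} if, together with a disc in $S$, it bounds a small ball with interior disjoint from $S$. Otherwise it is an \defn{sc-disc}. It is a \defn{c-disc} if $\bdd D$ is essential. A c-disc is a \defn{compressing disc} if it is unpunctured and a \defn{cut disc} if it is punctured. We call the remaining sc-discs \defn{semi-discs}.

A closed surface is \defn{essential} if, in the exterior of $T$, it is incompressible, not boundary-parallel, and not a sphere bounding a ball. It is \defn{c-essential} if it also has no c-disc.

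Suppose a surface $Q$ is transverse to $S$ and contains a trivial disc $D$ for $S$. Pushing $Q$ across the small ball deletes $\bdd D$, and perhaps other closed curves, from $Q\cap S$. The other components stay where they were in $S$. We call this \defn{removing} $\bdd D$. If $Q$ is a disc or a sphere with at most three punctures, then any non-empty family of disjoint curves in $Q$ has an innermost member bounding a disc.

For a closed surface $S$, put $x(S)=-3\chi(S)+2|S\cap T|$. This is $-6$ or $-2$ for a small sphere, and it is even and non-negative for any other connected surface.

\begin{lemma}\label{lem:x}
Let $D$ be a disc for a closed connected surface $S$, with $p$ punctures. Then $x(S|D)=x(S)-(6-4p)$. If $D$ is a c-disc, each component of $S|D$ has $x\le x(S)-2$. If not, $S|D$ is a copy of $S$ together with a small sphere.
\end{lemma}
\begin{proof}
Only the second claim needs comment. It follows from the first unless the other component is a small sphere. As $\bdd D$ is essential, that sphere then has two punctures and $p=0$, so the component in question has $x=x(S)-4$.
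\end{proof}

\section{Compressionbodies and multiple v.p.-bridge surfaces}

\subsection{Compressionbodies}
A \defn{product} is a pair $(F\times I,\text{points}\times I)$ with $F$ closed and connected. Its two ends are $\bdd_+$ and $\bdd_-$, and we call them \defn{parallel}. A \defn{trivial compressionbody} is a product or a small ball, the latter with $\bdd_-=\nil$. We use two standard facts about a trivial compressionbody $Y$.
\begin{itemize}
\item[(T1)] Every disc for a component of $\bdd Y$ is trivial.
\item[(T2)] A closed connected surface in $Y$ with no c-disc bounds a small ball or is parallel to $\bdd_-Y$.
\end{itemize}
They follow from Alexander's theorem and from \cite[\S3]{Wald-large}, applied to the exterior of $T$: if $P$ is not a sphere, then a connected incompressible surface in $P\times I$, other than a sphere, with boundary in $(P\times\{1\})\cup(\bdd P\times I)$ is parallel into that surface.

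\begin{definition}
Let $C$ be a connected pair with a preferred boundary component $\bdd_+C$, and put $\bdd_-C=\bdd C-\bdd_+C$. A family of disjoint discs for $\bdd_+C$ is \defn{complete} if reducing $C$ along it leaves trivial compressionbodies, called the \defn{pieces}. If such a family exists, $C$ is a \defn{v.p.-compressionbody}, or just a \defn{compressionbody}.
\end{definition}

The copies of the discs in the boundaries of the pieces are \defn{scars}. Note that:
\begin{itemize}
\item[($\dagger$)] Attaching a small ball along a disc does not change a pair, provided the ball misses $T$ when the disc does.
\end{itemize}
Hence a trivial disc can be dropped from a complete family, along with any discs in the ball it cuts off. So we may require complete families to consist of sc-discs, as \cite{TT} does. We write $\wh{C}$ for $C$ with the small spheres of $\bdd_-C$ capped off by small balls. A \defn{ghost arc} is an arc of $T\cap C$ with both ends on $\bdd_-C$.

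\begin{lemma}\label{lem:ops}
Each of these operations turns compressionbodies into compressionbodies:
\begin{enumerate}
\item gluing along discs in the positive boundaries;
\item \emph{stacking}, that is, gluing $\bdd_+B$ to a component of $\bdd_-A$;
\item deleting a neighbourhood of an interior point;
\item reducing along any disc for the positive boundary.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), add the gluing discs to the complete families. For (2), extend the discs of $B$ vertically through the adjacent product piece of $A$, avoiding the scars. For (3), join the point to the positive boundary of its piece by an arc that lies in $T$ or misses $T$. Add the frontier of a neighbourhood of this arc to the family, after sliding its boundary off the scars.

For (4), let $D$ be the disc. By (2) and (3) we may replace $C$ by $\wh{C}$. Then every complete family $\Delta$ has this property:
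\begin{itemize}
\item[($*$)] A disc for $\Delta$ with boundary in the interior of $\Delta$ is trivial.
\end{itemize}
Indeed, with a subdisc of $\Delta$ it forms a small sphere in one piece, and (T2) applies.

Choose $\Delta$ to meet $D$ in as few components as possible. By ($*$), none is a circle. If there are arcs, an outermost one cuts off an unpunctured subdisc of $D$. Surgering a disc $\Delta_0$ of $\Delta$ along this subdisc gives two discs $\Delta',\Delta''$ disjoint from $\Delta$. Together they meet $D$ in fewer arcs than $\Delta_0$ does. By (T1), $\Delta\cup\Delta'\cup\Delta''$ is complete. The piece between $\Delta_0$, $\Delta'$ and $\Delta''$ is a small ball, so by ($\dagger$) we may drop $\Delta_0$. This contradicts minimality. Thus $D$ misses $\Delta$, and $\Delta\cup D$ is complete by (T1).
\end{proof}

\begin{lemma}\label{lem:prime}
Let $C$ be a compressionbody with no small sphere in $\bdd_-C$.
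\begin{enumerate}
\item A sphere with at most three punctures bounds a small ball or is parallel to a component of $\bdd_-C$.
\item There is no c-disc for $\bdd_-C$.
\item There is no semi-disc for $\bdd_+C$. So $C$ is trivial or $\bdd_+C$ has a c-disc.
\item If $\bdd_+C$ has no compressing disc, then $C$ is a small ball, a solid torus with core $T\cap C$, or a regular neighbourhood of the union of $\bdd_-C$ and the ghost arcs.
\end{enumerate}
\end{lemma}
\begin{proof}
By ($*$), the sphere in (1) or a disc as in (2) can be isotoped into one piece, where (T2) or (T1) applies. A disc with inessential boundary forms a small sphere with a disc of $\bdd_+C$, so (1) gives (3).

For (4), take a complete family with the fewest discs. By (3) they are all cut discs. If every piece is a product, we have the last alternative. By ($\dagger$) and minimality, no disc has exactly one scar on a small ball. So a small ball piece has either no scars or two scars from the same disc. These give the first two alternatives.
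\end{proof}

\subsection{Multiple v.p.-bridge surfaces}
A connected surface $H$ is a \defn{v.p.-bridge surface} for a pair $W$ if it cuts $W$ into two compressionbodies $H_\down$ and $H_\up$, its \defn{sides}, each with positive boundary $H$.

\begin{definition}
An element $\mc{H}$ of $\vpoH(M,T)$ is a transversally oriented closed surface, partitioned into \defn{thick surfaces} $\mc{H}^+$ and \defn{thin surfaces} $\mc{H}^-$, such that:
\begin{itemize}
\item Each component of $M$ cut along $\mc{H}^-$, called a \defn{block}, contains exactly one thick surface $H$. It is a v.p.-bridge surface for the block, oriented from $H_\down$ to $H_\up$.
\item Each thin surface is oriented out of some $H_\up$ and into some $J_\down$. We regard it as an edge from $H$ to $J$.
\item The resulting directed graph on the thick surfaces has no directed cycle. (In the language of \cite{TT}, there is no closed flow line.)
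\end{itemize}
\end{definition}

We write $H\preceq J$ if there is a directed path, possibly constant, from $H$ to $J$. Discs for a thick surface are always taken in its block.

\section{Simplifying Bridge Surfaces}

A \defn{bridge disc} for a thick surface $H$ is a 2-cell in one side, bounded by an arc of $T$ and an arc of $H$, and otherwise disjoint from both. Each of the following moves replaces $H$ by a surface $H'$. We call them \defn{simplifications}.

\begin{enumerate}
\item[(a)] $H$ is \defn{stabilized} if a c-disc $D$ on one side meets a compressing disc $D^*$ on the other transversally in one point. Put $H'=H|D$.

\item[(b)] $H$ is \defn{boundary-stabilized} if it has a c-disc $D$ with $H|D=H'\cup H''$, where $H'$ is a v.p.-bridge surface for the block, and $H''$ cobounds with a component of $\bdd M$ a product disjoint from $H'$. In the \defn{ghost} version, this holds after drilling out some components of $T$ that miss $\mc{H}$.

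\item[(c)] $H$ is \defn{perturbed} if it has bridge discs $D$ and $D^*$ on opposite sides whose arcs in $H$ meet only in one common endpoint. Obtain $H'$ by pushing $H$ across $D$.

\item[(d)] $H$ is \defn{removable} if its sides have complete families of sc-discs, and it has a bridge disc $D$ that misses the family on its own side and meets the other family in a single point, lying on an unpunctured disc $D^*$. Obtain $H'$ by pushing $H$ across $D$.
\end{enumerate}
Cases (a) and (b) are the \defn{generalized stabilizations} of \cite{TT}. They are called \defn{meridional} when $D$ is a cut disc.

\begin{lemma}\label{lem:simp}
A simplification produces an element of $\vpoH(M,T)$. The surface $H$ is not a small sphere, and $x(H')\le x(H)-2$.
\end{lemma}
\begin{proof}
The directed graph does not change, so the first claim asks that the new sides be compressionbodies. In (b) this is part of the definition, and in the ghost version we restore the drilled components by stacking.

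In the other cases suppose $D\subset H_\up$, and write $N$ for a regular neighbourhood. The new upper side is $H_\up-N(D)$, a compressionbody by Lemma \ref{lem:ops}(4). The new lower side is $H_\down\cup N(D)$. In (a) and (c), this is the compressionbody $H_\down-N(D^*)$ with the small ball $N(D)\cup N(D^*)$ attached along a disc. In (d), the old family is still complete, with $D^*$ now punctured, because in each piece we have only slid ends of $T$ along arcs in the positive boundary.

The inequality follows from Lemma \ref{lem:x} in (a) and (b), and from the loss of two punctures in (c) and (d). Finally, $H$ has an essential curve in (a) and (b), and at least three punctures in (c). If $H$ were small in (d), then $\bdd D^*$ would separate its two punctures, contradicting (H2).
\end{proof}

\section{Untelescoping and Consolidation}\label{sec:untel}

\subsection{Untelescoping}
A thick surface $H$ is \defn{sc-strongly irreducible} if there are no disjoint sc-discs $D_-\subset H_\down$ and $D_+\subset H_\up$. It is \defn{c-strongly irreducible} if there are no such c-discs. Given disjoint sc-discs $D_\pm$, we \defn{untelescope} by replacing $H$ with three layers, from bottom to top:
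\[
H|D_- \text{ (thick)},\qquad H|(D_-\cup D_+)\text{ (thin)},\qquad H|D_+\text{ (thick)}.
\]
The result lies in $\vpoH(M,T)$. The outer regions are compressionbodies by Lemma \ref{lem:ops}(4), and the inner ones by Lemma \ref{lem:ops}(1). The new edges all run from $H|D_-$ to $H|D_+$, and collapsing them recovers the old directed graph. So no directed cycle appears.

\subsection{Consolidation}
Suppose $H_\down$ is a product whose negative boundary is a thin surface $S$, running from $J$ to $H$. To \defn{consolidate} is to delete $H$ and $S$. This stacks $H_\up$ onto $J_\up$. Since $S$ is the only edge entering $H$, the order $\preceq$ on the remaining thick surfaces is unchanged, and the result lies in $\vpoH(M,T)$. The same move is allowed with the sides exchanged.

\subsection{Elementary thinning sequences}
Let $\mc{H}_1$ come from $\mc{H}$ by untelescoping. If $\bdd D_-$ separates $H$, the component of $H|D_-$ not containing $\bdd D_+$ is parallel to a new thin surface. The same holds with the signs exchanged. Consolidating these products gives $\mc{H}_2$. Making all remaining consolidations gives $\mc{H}_3$. The passage from $\mc{H}$ to $\mc{H}_3$ is an \defn{elementary thinning sequence}.

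In $\mc{H}_2$, the surface $H$ has become two connected thick surfaces $H_-\prec H_+$, with $H_\pm\subset H|D_\pm$. Reducing $H_\down$ along $D_-$ leaves $(H_-)_\down$ and a second component $R$, which is empty if $D_-$ does not separate. The side $(H_+)_\down$ is built from $R$ and a collar of the new thin surfaces by attaching a 1-handle dual to $D_-$. The upper sides have the symmetric description.

\section{Complexity}\label{sec:complexity}

\subsection{An example}\label{sec:example}
We first show that the conclusions stated in \cite{TT} can be incompatible.

\begin{proposition}\label{prop:example}
Let $M$ be closed, connected and reducible, with $\pi_1(M)$ not free; for instance, $M=\RP^3\#\RP^3$. No $\mc{H}\in\vpoH(M,\nil)$ has sc-strongly irreducible thick surfaces and satisfies (2)--(4) of the Main Theorem.
\end{proposition}
\begin{proof}
Suppose $\mc{H}$ does. By (4), some thin surface is a sphere. Consider any block with a thin sphere $S$ in its boundary, say $S\subset\bdd_-H_\down$, and suppose that $H$ has positive genus. Then $H_\up$ is not a ball, and by (2) it is not a product. So it contains an sc-disc $D_+$.

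Join $S$ to a point of $H-\bdd D_+$ by an arc in $H_\down$. Let $D_-$ be the frontier of a thin neighbourhood of the union of $S$ and this arc. The curve $\bdd D_-$ bounds exactly one disc in $H$. The union of that disc with $D_-$ is parallel to $S$, which is essential by (3). So $D_-$ is an sc-disc, and it misses $D_+$. This is a contradiction.

Hence $H$ is a sphere, and the block is a punctured 3-sphere bounded by thin spheres. By connectedness every block is of this kind, so $\pi_1(M)$ is free.
\end{proof}

Combined with the Main Theorem, this shows that these manifolds have no locally thin surface.

\begin{remark}
The failure is visible in a single block, a once-punctured $\RP^3$ with its Heegaard torus. Untelescope along a meridian disc and a semi-disc cutting off the boundary sphere. The result is a thick sphere and a copy of the same block, now punctured on the other side of the torus. This can be repeated forever.

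The proof of \cite[Corollary 6.9]{TT} assumes that everything below $H$ remains below $H_-$. When $D_-$ separates, however, $R$ is attached to $H_+$. At the step where $D_-$ is the semi-disc and the previous thick sphere lies below it, the lower index of \cite{TT} equals $6$ for both $H$ and $H_-$.
\end{remark}

\subsection{Width}
For a closed connected surface $S$, let $f(S)=0$ if $S$ is a small sphere and $f(S)=3^{x(S)}$ otherwise. Extend $f$ additively over components. By Lemma \ref{lem:x}, for connected $S$ we have
\begin{equation}\label{eq:f}
f(S|D)\le\tfrac29 f(S)\ \text{ if $D$ is a c-disc},\qquad f(S|D)=f(S)\ \text{ otherwise}.
\end{equation}
Define the \defn{width} to be $w(\mc{H})=f(\mc{H}^+)-f(\mc{H}^-)$.

\begin{lemma}\label{lem:width}
The width is a non-negative integer. It decreases under simplifications and under untelescoping along two c-discs. It is unchanged by consolidation and by every other untelescoping.
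\end{lemma}
\begin{proof}
By \eqref{eq:f}, $f(\bdd_-H_\down)\le f(H)$. Each thin surface lies in exactly one $\bdd_-H_\down$, so $w\ge0$. The claim about consolidation is clear, and the claim about simplifications is Lemma \ref{lem:simp}. Untelescoping changes $w$ by
\[
f(H|D_-)+f(H|D_+)-f(H|(D_-\cup D_+))-f(H).
\]
For two c-discs this is at most $-\frac59f(H)<0$. If $\bdd D_-$ is inessential in $H$, it is also inessential in $H|D_+$, and the terms cancel in pairs by \eqref{eq:f}. The case of $D_+$ is symmetric.
\end{proof}

\subsection{Extended thinning moves}
Call $\mc{H}$ \defn{reduced} if it admits no simplification and no consolidation. Each of these moves lowers $w$, or preserves $w$ and lowers the number of components. So every sequence of them terminates.

An \defn{extended thinning move} starts from a reduced surface and performs an elementary thinning sequence. It then alternately makes all possible simplifications and all possible consolidations, until the surface is reduced. The relation $\to$ is the reflexive and transitive relation generated by two kinds of step:
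\begin{itemize}
\item an extended thinning move;
\item passing from an unreduced surface to a reduced one by simplifications and consolidations.
\end{itemize}
A reduced $\mc{H}$ is \defn{locally thin} if $\mc{H}\to\mc{K}$ implies $\mc{K}=\mc{H}$.

To follow the moves that preserve width, define the \defn{index} of a compressionbody by $\nu(C)=x(\bdd_+C)-x(\bdd_-C)$. It vanishes on products and adds under stacking.

\begin{lemma}\label{lem:index}
We have $\nu(C)\ge0$ unless $C$ is a small ball. In an elementary thinning sequence starting from a reduced $\mc{H}$, the following hold.
\begin{enumerate}
\item $\nu(H_\down)=\nu((H_-)_\down)+\nu((H_+)_\down)$ and $\nu((H_+)_\down)>0$. Symmetrically, $\nu(H_\up)=\nu((H_-)_\up)+\nu((H_+)_\up)$ and $\nu((H_-)_\up)>0$.
\item Only $(H_-)_\down$ and $(H_+)_\up$ can be consolidated in passing from $\mc{H}_2$ to $\mc{H}_3$. Every side that is a small ball in $\mc{H}$ or $\mc{H}_2$ survives in $\mc{H}_3$.
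\end{enumerate}
\end{lemma}
\begin{proof}
Reducing along an sc-disc with $p$ punctures lowers the total index by $6-4p$. A separating sc-disc can cut off a small ball only if $p=0$ and the ball contains an arc, in which case the ball has index $-2$. If reducing along a non-separating disc leaves a small ball, then that ball has index at least $-(6-4p)$. The first claim follows by induction on the size of a smallest complete family.

Now take $p=|D_-\cap T|$. Then $\nu((H_+)_\down)=6-4p+\nu(R)$, which is positive by the previous paragraph. This gives (1).

The sides $H_\down$ and $H_\up$ are not small balls, by (T1). Since $\mc{H}$ is reduced, (1) leaves $(H_-)_\down$ and $(H_+)_\up$ as the only candidates for consolidation. Consolidating $(H_-)_\down$ stacks $(H_-)_\up$ onto a side with non-empty negative boundary. Neither of these is a small ball, and their union has positive index, so it is not a product. The case of $(H_+)_\up$ is symmetric. This proves (2).
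\end{proof}

\begin{theorem}\label{thm:order}
No non-empty sequence of extended thinning moves returns to its starting point. Hence $\to$ is a partial order, and $\mc{H}$ is locally thin if and only if it is reduced and its thick surfaces are sc-strongly irreducible.
\end{theorem}
\begin{proof}
Along such a cycle $w$ is constant. So no simplification occurs, and each move is an elementary thinning sequence. The number of sides that are small balls never decreases, so it is constant too. Thus neither $(H_-)_\down$ nor $(H_+)_\up$ is ever a small ball. Put $\nu^+=\max(\nu,0)$ and
\[
\Psi(\mc{H})=\sum_{K\preceq J}\nu^+(K_\down)\,\nu^+(J_\up).
\]
Informally, $\Psi$ counts pairs consisting of a 1-handle and a later 2-handle.

Expand $\Psi(\mc{H})$ using Lemma \ref{lem:index}(1). Directed paths for $\mc{H}_2$ project to directed paths for $\mc{H}$, so every term of $\Psi(\mc{H}_2)$ occurs in the expansion. The positive term $\nu((H_+)_\down)\,\nu((H_-)_\up)$ also occurs, and it is absent from $\Psi(\mc{H}_2)$. So $\Psi(\mc{H}_2)<\Psi(\mc{H})$.

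Consolidating $(H_-)_\down$ transfers the index of $(H_-)_\up$ to $J_\up$ for some $J\prec H_-$. Since $K\preceq J$ implies $K\preceq H_-$, this does not increase $\Psi$. Symmetrically, neither does consolidating $(H_+)_\up$. So $\Psi$ decreases at every move of the cycle, which is absurd.

Every generating step of $\to$ ends at a reduced surface, so a cycle of such steps would consist of extended thinning moves. The remaining claims follow.
\end{proof}

\begin{definition}\label{def:cthin}
A reduced $\mc{H}$ is \defn{c-thin} if each thick surface $H$ is c-strongly irreducible and satisfies:
\begin{itemize}
\item[(P)] If $C$ is a side of $H$ and $\wh{C}$ is a product between $H$ and a thin surface, then $H$ has no c-disc on its other side.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:exist}
Locally thin surfaces are c-thin. For every $\mc{H}$ there is a c-thin $\mc{K}$ with $\mc{H}\to\mc{K}$.
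\end{theorem}
\begin{proof}
Suppose (P) fails in a reduced surface, with $C=H_\down$ and a c-disc $D_+\subset H_\up$. Then $C$ is a product with neighbourhoods of $m\ge1$ points deleted. One of these points can be joined to $H-\bdd D_+$ by an arc that avoids the others and either lies in $T$ or misses $T$. The frontier of a neighbourhood of this arc is a semi-disc $D_-$ disjoint from $D_+$. By Theorem \ref{thm:order}, the surface is not locally thin. This proves the first claim.

Among the reduced $\mc{K}$ with $\mc{H}\to\mc{K}$, consider those of least width. Among these, choose $\mc{K}$ so that the values of $x$ on its thick surfaces, listed in non-increasing order, form the lexicographically least list. This is possible because $x\ge-6$. By Lemma \ref{lem:width}, the thick surfaces of $\mc{K}$ are c-strongly irreducible. Moreover, no simplification occurs in any sequence of extended thinning moves starting from $\mc{K}$.

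If (P) fails, thin along the discs $D_\pm$ above. Then $x(H_+)<x(H)$ by Lemma \ref{lem:x}, while $H_-$ is a copy of $H$. Its upper side still contains the c-disc $D_+$, and its lower side is the product with only $m-1$ points deleted. A consolidation of $(H_+)_\up$ does not affect the sides of $H_-$. So we may repeat the move on $H_-$. At the $m$th move the copy of $H$ is consolidated away. We have replaced $H$ by finitely many thick surfaces with smaller $x$, contradicting the choice of $\mc{K}$.
\end{proof}

\section{Sweepouts}\label{sec:sweep}

The next lemma will be applied both to closed surfaces and to surfaces with boundary.

\begin{lemma}\label{lem:sweep}
Let $H$ and $Q$ be properly embedded surfaces in a pair $X$, with transverse boundaries. Suppose that some curves and arcs in $H$ are labelled $\up$ and some are labelled $\down$, so that each one labelled $\up$ meets each one labelled $\down$. Suppose also that there are discs $D_\up$ and $D_\down$ for $H$, in the interior of $X$, whose boundaries carry the corresponding labels. Then $Q$ can be isotoped, moving $\bdd Q$ only slightly, so that it is transverse to $H$ and no component of $Q\cap H$ is labelled.
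\end{lemma}
\begin{proof}
A disc can be moved off $Q$ by shrinking it towards one of its points, chosen to be its puncture if it has one. So there is a path $\phi_t$ of diffeomorphisms of the pair, isotopic to the identity rel $\bdd X$, such that $\phi_0(Q)$ misses $D_\down$ and $\phi_1(Q)$ misses $D_\up$.

Let $Q'$ be a nearby parallel copy of $Q$, and let $n$ be large and even. Put $Q_i=\phi_{i/n}(Q)$ for even $i$ and $Q_i=\phi_{i/n}(Q')$ for odd $i$. By uniform continuity, consecutive $Q_i$ are disjoint. Perturb them into general position with respect to $H$.

Suppose each $Q_i\cap H$ has a labelled component. For $i=0$ the label is $\down$, because $Q_0$ misses $\bdd D_\down$. By disjointness the label is then $\down$ for every $i$. This is impossible, since $Q_n$ misses $\bdd D_\up$.
\end{proof}

\begin{proposition}\label{prop:haken}
Let $H$ be a c-strongly irreducible v.p.-bridge surface for a pair $W$ with no small sphere in its boundary.
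\begin{enumerate}
\item A sphere with at most three punctures bounds a small ball or is parallel to a component of $\bdd W$.
\item If a component of $\bdd_-H_\down$ has a c-disc in $W$, then $H_\down$ is a product.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $Q$ be the sphere or the c-disc, and in (2) suppose that $H_\down$ is not a product. By Lemma \ref{lem:prime}(1,2), it suffices to isotope $Q$ off $H$.

If a side of $H$ is trivial, then it is a neighbourhood of a point or a collar of a boundary component missing $\bdd Q$. In either case it can be shrunk off $Q$. Otherwise both sides contain c-discs. Label a curve $\up$ or $\down$ if it bounds a c-disc on that side, and apply Lemma \ref{lem:sweep}. By Lemma \ref{lem:prime}(3), every innermost disc in $Q$ is now trivial, so we can remove the curves of $Q\cap H$ one after another.
\end{proof}

\subsection{Bridge surfaces for trivial compressionbodies}
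We need a familiar fact about annuli.

\begin{lemma}\label{lem:annuli}
Let $C$ be a compressionbody in which every unpunctured sphere bounds a ball missing $T$. Let $A\subset C$ be a union of disjoint, properly embedded, unpunctured annuli. Suppose that in the complement of $T$ each is incompressible and none is parallel into $\bdd_+C$.
\begin{enumerate}
\item Let $E$ be an unpunctured disc with interior disjoint from $A$, bounded by an arc in $\bdd_+C$ and a spanning arc of a component $A_0$ of $A$. Boundary-compressing $A_0$ along $E$ gives a compressing disc $E^+$ for $\bdd_+C$, disjoint from $A$.
\item If $\bdd_+C$ has a compressing disc, it has one disjoint from $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The curves $\bdd E^+$ and $\bdd A_0$ cobound a pair of pants in $\bdd_+C$. Suppose $\bdd E^+$ bounds a disc in $\bdd_+C$. That disc is unpunctured, and it does not contain the pants because $A_0$ is incompressible. With $E^+$ it bounds a ball. This ball and a neighbourhood of $E$ form a parallelism from $A_0$ into $\bdd_+C$, a contradiction.

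(2) Choose a compressing disc $D$ meeting $A$ in as few components as possible. Suppose $D\cap A$ contains a circle or an arc inessential in $A$. Since $A$ is incompressible, some component then cuts off an innermost or outermost subdisc of $A$. Surgering $D$ along it yields a compressing disc meeting $A$ in fewer components. So only spanning arcs occur. If there are any, apply (1) to an outermost subdisc of $D$.
\end{proof}

\begin{theorem}\label{thm:product}
Let $W$ be a small ball, or a product $F\times I$ with $F$ not a small sphere. Let $H$ be a c-strongly irreducible v.p.-bridge surface for $W$. Then $H$ is parallel to $\bdd_+W$, perturbed, stabilized, or boundary-stabilized along $\bdd_-W$. The stabilizations may be meridional.
\end{theorem}
\begin{proof}
If $W$ is a ball missing $T$, we use Waldhausen's theorem that every Heegaard surface of positive genus for $S^3$ is stabilized \cite{Wald-S3}. So assume that $W$ is a product or a ball with an arc, and that $H$ is not perturbed. Applying Lemma \ref{lem:prime}(1) to the capped-off sides gives:
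\begin{itemize}
\item[($\ddagger$)] Every unpunctured sphere in a side of $H$ bounds a ball in that side, missing $T$.
\end{itemize}
In a product, a \emph{level} is a surface $F\times\{t\}$. Two levels joined by one vertical tube form a surface that is boundary-stabilized along either end of $W$, by a meridian disc of the tube. This holds whether the tube is empty or surrounds an arc of $T$.

\smallskip
\textbf{Step 1: We may assume both sides contain compressing discs.}
Suppose the side $C$ contains none, and apply Lemma \ref{lem:prime}(4) to $\wh{C}$.

If $W$ is a ball with an arc, capping it off gives the unknot in $S^3$. Either $H$ is a small sphere, and so is parallel to $\bdd W$, or $H$ bounds a regular neighbourhood of the unknot, and so is meridionally stabilized.

If $W$ is a product, then $H$ is not a small sphere and $T$ has no loops. So $C$ is a regular neighbourhood of $\bdd_-C$ and $m$ whole arcs of $T$. If $m=0$, then $H$ is a level. Otherwise $H$ is two levels joined by $m$ vertical tubes, and $m=1$ was treated above. If $m\ge2$, a vertical square between two of the tubes is a compressing disc meeting a meridian cut disc once.

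\smallskip
\textbf{Step 2: Cutting $W$ open.}
If $T\ne\nil$, let $X$ be the exterior of $T$, and let $\mc{A}\subset\bdd X$ be the annuli surrounding the arcs of $T$.

If $T=\nil$, let $A=\gamma\times I$ with $\gamma\subset F$ non-separating. Apply Lemma \ref{lem:sweep} to $A$, labelling boundaries of compressing discs by their sides. By ($\ddagger$) we can then remove all curves of $H\cap A$ that are inessential in $A$. Among the positions of $H$ meeting $A$ only in core curves, take one with the fewest curves. Then no component of $A-H$ is parallel into $H$, so Lemma \ref{lem:annuli} applies in both sides. Let $X$ be $W$ cut along $A$, and let $\mc{A}\subset\bdd X$ be the two copies of $A$.

In either case $H$ meets $\mc{A}$ in core curves, and both sides have compressing discs in the interior of $X$.

A \emph{half-disc} is a disc $E\subset X$ in one side of $H$, bounded by an arc in $H$ and an arc spanning an annulus $A_E\subset\mc{A}$ between consecutive curves of $H\cap\mc{A}$. The frontier $E^+$ of a neighbourhood of $E\cup A_E$ in $X$ is a compressing disc for $H$. When $T=\nil$, this is Lemma \ref{lem:annuli}(1). When $T\ne\nil$, the curve $\bdd E^+$ encloses exactly two punctures in a planar part of $H$. It is essential because $H$, having a compressing disc, is not a small sphere.

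\smallskip
\textbf{Step 3: Straightening $H$ along vertical squares.}
Label by $\up$ or $\down$, according to side, the boundaries of compressing discs in $X$ and the arcs $E\cap H$ of half-discs. We claim that curves and arcs with opposite labels always meet.

Suppose two are disjoint. Replacing each half-disc $E$ by $E^+$ gives disjoint compressing discs on opposite sides, unless we have two half-discs $E_1,E_2$ whose annuli share a boundary curve in $\mc{A}$. In that case, if $T\ne\nil$, the half-discs extend to bridge discs showing that $H$ is perturbed. If $T=\nil$, push $H$ across both half-discs at once. This bands three consecutive curves of $H\cap A$ into a single curve. That curve is non-zero in $H_1(A;\mathbb{Z}/2)$, so it is a core, contradicting minimality. The claim follows.

If $W$ is a ball with an arc, let $Q$ be the part in $X$ of a disc of parallelism between the arc and $\bdd W$. If $W$ is a product, write $X=P\times I$, and let $Q$ be the union of the vertical squares over a family of arcs cutting $P$ into a disc. Arrange that each arc of $Q\cap\mc{A}$ meets each curve of $H$ in its annulus once.

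Apply Lemma \ref{lem:sweep} in $X$, and remove all closed curves of $Q\cap H$ using ($\ddagger$). No arc of $Q\cap H$ has both ends on the same arc of $Q\cap\mc{A}$, since an outermost such arc would cut off a half-disc and so be labelled.

Moreover, $H$ meets $Q$. Otherwise $H$ would lie in the interior of the ball obtained by cutting $X$ along $Q$. The boundary of that ball, pushed slightly inwards, would separate $H$ from $\bdd W$, contradicting ($\ddagger$). When $W$ is a ball with an arc, $Q\cap\mc{A}$ is a single arc, so we have a contradiction. Thus $W$ is a product, and every arc of $Q\cap H$ crosses its square from one vertical side to the other.

\smallskip
\textbf{Step 4: Identifying $H$.}
Let $N\subset F$ be a regular neighbourhood of the cutting arcs together with the punctures, or with $\gamma$ if $T=\nil$. Its complement is an unpunctured disc $D$. By Step 3, after an isotopy,
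\[
H\cap(N\times I)=N\times\{t_1,\dots,t_k\},\qquad 0<t_1<\dots<t_k<1,\quad k\ge1.
\]
The surface $N$ has positive genus or at least three punctures. So no disc or unpunctured annulus in $H$ contains a copy of $N$.

Put $c_i=\bdd D\times\{t_i\}$, and name the sides so that $F\times\{0\}\subset H_\down$. Then $c_1$ bounds an unpunctured disc in $H_\down$, obtained by pushing in $(\bdd D\times[0,t_1])\cup(D\times\{0\})$. If $c_1$ bounds a disc in $H$, that disc lies in the ball $D\times I$, and $H$ is a level.

So suppose that $c_1$ is essential. By c-strong irreducibility, no compressing disc in $H_\up$ has boundary disjoint from or equal to $c_1$. If $k=1$, the top of $D\times I$ would give such a disc. Hence $k\ge2$, and the annulus $B=\bdd D\times[t_1,t_2]\subset H_\up$ is incompressible. The side $H_\up$ has a compressing disc by Step 1, but none that misses $B$. By Lemma \ref{lem:annuli}(2), $B$ is parallel to an unpunctured annulus $B'\subset H$, which must lie in $D\times I$.

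As $H$ is connected, $H=(N\times\{t_1,t_2\})\cup B'$. Isotoping $B'$ to $B$ shows that $H$ is two levels joined by a vertical tube. So $H$ is boundary-stabilized.
\end{proof}

\subsection{Thin surfaces are essential}

\begin{theorem}\label{thm:essential}
If $\mc{H}$ is c-thin, then every thin surface is c-essential.
\end{theorem}
\begin{proof}
Suppose some thin surface has a c-disc. Among all c-discs for thin surfaces, choose one, $D$, whose interior meets $\mc{H}^-$ in the fewest curves. If there are any such curves, an innermost one in $D$ is inessential in $\mc{H}^-$, by minimality. Surgering $D$ along an innermost disc in $\mc{H}^-$ then reduces their number. So $D$ lies in a block $W$, say with $\bdd D\subset\bdd_-H_\down$.

Cap off the small spheres of $\bdd W$. Discs can be isotoped off the caps, so $H$ remains c-strongly irreducible. By Proposition \ref{prop:haken}(2), $\wh{H_\down}$ is a product. By (P) and Lemma \ref{lem:prime}(3), $\wh{H_\up}$ is trivial. It is a product, since $H$ is not a small sphere. So the capped-off block is a product, and $D$ contradicts (T1). Thus no thin surface has a c-disc.

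Now suppose a thin surface $S$ is not essential. We claim that $S=\bdd_+Y$ for a trivial compressionbody $Y$ with $\bdd_-Y\subset\bdd M$. This is clear if $S$ bounds a ball missing $T$. Otherwise, in the exterior of $T$, the surface $S$ is parallel to a subsurface $G$ of the boundary, and $\bdd G$ consists of meridians.

If $G$ misses $\bdd M$, it is an annulus or a torus. An annulus gives a small ball $Y$, and a torus gives a cut disc for $S$. If $G$ meets $\bdd M$, it consists of punctured components of $\bdd M$, tubes joining them along arcs of $T$, and collars. By (H1) and (H2), each such component adjacent to a tube has negative Euler characteristic once its punctures are removed. So the meridian of a tube cuts off neither a disc nor an annulus from $G$, and it gives a cut disc for $S$. Hence there are no tubes, and $S$ is parallel to a component of $\bdd M$. This proves the claim.

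Choose $S$ and $Y$ so that $Y$ contains as few thin surfaces as possible. By (T2), a thin surface in the interior of $Y$ would bound a smaller such $Y$. So $Y$ is a block. Theorem \ref{thm:product} now contradicts the assumption that $\mc{H}$ is reduced.
\end{proof}

\section{Decomposing spheres}\label{sec:spheres}

\begin{theorem}\label{thm:spheres}
Let $\mc{H}$ be c-thin. If $(M,T)$ contains an essential sphere with at most three punctures, then some thin surface is such a sphere.
\end{theorem}
\begin{proof}
By Theorem \ref{thm:essential}, we may suppose that no thin surface is a sphere with at most three punctures. Then Proposition \ref{prop:haken} applies to every block. Let $Q$ be a sphere with at most three punctures. We show that it is not essential.

An innermost disc of $Q-\mc{H}^-$ has inessential boundary in $\mc{H}^-$, by Theorem \ref{thm:essential}. With a disc of $\mc{H}^-$ it forms a small sphere in a block, which bounds a small ball there by Proposition \ref{prop:haken}(1). So we can remove the curves of $Q\cap\mc{H}^-$ one after another, until $Q$ lies in a block. By Proposition \ref{prop:haken}(1) again, $Q$ bounds a small ball or is parallel to a boundary component of the block. That component is not a thin surface, so it lies in $\bdd M$. In both cases $Q$ is not essential.
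\end{proof}

\begin{proof}[Proof of the Main Theorem]
Theorem \ref{thm:order} shows that $\to$ is a partial order. Theorem \ref{thm:exist} provides $\mc{K}$ and shows that locally thin surfaces are c-thin. Properties (1) and (2) follow from Definition \ref{def:cthin} and Theorem \ref{thm:order}. Properties (3) and (4) are Theorems \ref{thm:essential} and \ref{thm:spheres}.

Finally, suppose that no small sphere is essential. By (3), no thin surface of $\mc{K}$ is a small sphere. By (H1) and Lemma \ref{lem:prime}(3), every sc-disc for a thick surface is then a c-disc. So the thick surfaces are sc-strongly irreducible, and $\mc{K}$ is locally thin by Theorem \ref{thm:order}.
\end{proof}

\end{document}
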